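\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=30mm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\NN}{\mathbb{N}}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\excl}{excl}

\begin{document}

\title{Computing Densities of Minor-Closed Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
How many edges per vertex can a large graph have if it excludes a given list of minors? The answer, called the limiting density, is known to be rational. We show that it can be computed exactly. If the excluded minors have at most $h$ vertices, then the denominator and the running time are bounded by elementary functions of $h$. We also show that for every $x>0$ there are only finitely many minimal minor-closed classes with limiting density greater than $x$, and only finitely many with limiting density at least $x$. For rational $x$ we bound the size of the graphs that generate these classes. Such descriptions were previously known for $x<\frac32$. The proofs start from a sunflower of dense subgraphs and then shrink its petal.
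\end{abstract}

\maketitle

\section{Introduction}

A basic question in graph minor theory asks how many edges force a given minor\footnote{Graphs are finite and simple, and $\NN:=\{1,2,\dots\}$. A class is \emph{minor-closed} if it contains every minor of each of its members and is not the class of all graphs. For a non-empty set $\FF$ of graphs, $\excl(\FF)$ is the class of graphs with no minor in $\FF$. Every minor-closed class equals $\excl(\FF)$ for a finite set $\FF$ \cite{RS20}.}. Mader~\cite{Mader} answered it for $K_t$ with $t\leq7$. Kostochka~\cite{Kostochka} and Thomason~\cite{Thomason} showed that for large $t$ the answer has order $t\sqrt{\log t}$ edges per vertex. For a minor-closed class $\GG$, let $\ex(\GG,n)$ be the maximum number of edges of an $n$-vertex graph in $\GG$, or $0$ if there is no such graph. The \emph{limiting density} of $\GG$ is
$$\delta(\GG):=\limsup_{n\to\infty}\frac{\ex(\GG,n)}{n}.$$

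Eppstein~\cite{Eppstein10} began the systematic study of these numbers, and Kapadia and Norin~\cite{KN} proved that they are rational. This leaves the problem of finding $\delta(\GG)$ from the excluded minors of $\GG$. Approximations do not suffice, since they identify a rational number only if its denominator is bounded in advance. Our first theorem solves this problem.

\begin{thm}
\label{Compute}
There is an elementary\footnote{That is, bounded by a tower of exponentials of fixed height.} function $f$ such that, for every non-empty set $\FF$ of graphs with at most $h$ vertices each, $\delta(\excl(\FF))$ is a fraction with denominator at most $f(h)$. There is an algorithm that computes this fraction from $\FF$ in elementary time.
\end{thm}

If $H$ is connected then $\excl(\{H\})$ is closed under disjoint unions. So Theorem~\ref{Compute} also computes the least constant $c$ such that every graph $G$ with more than $c\,|V(G)|$ edges has an $H$-minor.

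Our second theorem describes the classes whose limiting density reaches a given threshold. A \emph{patch} of \emph{width} $q$ is a graph $D$ with two sequences of $q$ distinct vertices, the \emph{inputs} and the \emph{outputs}, such that no two inputs are adjacent. The two sequences may overlap, and their members are the \emph{terminals}. A vertex that is not an input is \emph{new}, and $\nu(D)$ is the number of new vertices. If $\nu(D)>0$ then the \emph{density} of $D$ is $|E(D)|/\nu(D)$.

The \emph{product} $DD'$ of two patches of equal width is obtained from their disjoint union by identifying the $j$-th output of $D$ with the $j$-th input of $D'$, for each $j$. It has the inputs of $D$ and the outputs of $D'$. Say $D$ \emph{repeats} in $\GG$ if $D^n\in\GG$ for all $n\in\NN$. A \emph{petal} is a patch whose two sequences are equal, in which case the terminals form its \emph{kernel}. The powers of a petal are sunflowers: copies of one graph that share the kernel and are otherwise disjoint.

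\begin{thm}
\label{Obstructions}
There is an elementary function $g$ such that the following holds for all $a,b\in\NN$ and every minor-closed class $\GG$, where $r:=a/b$.
\begin{enumerate}[\rm(a)]
\item $\delta(\GG)>r$ if and only if some petal with density greater than $r$ and at most $g(a+b)$ vertices repeats in $\GG$.
\item $\delta(\GG)\geq r$ if and only if some patch with density at least $r$ and at most $g(a+b)$ vertices repeats in $\GG$.
\end{enumerate}
\end{thm}

The bound does not depend on $\GG$. This has two consequences.

\begin{cor}
\label{Finite}
For every real $x>0$ there are only finitely many inclusion-minimal minor-closed classes with limiting density greater than $x$. The same holds for limiting density at least $x$.
\end{cor}

\begin{cor}
\label{Decide}
Given a rational $r>0$, one can compute the least limiting density greater than $r$, and decide whether $r$ is a limiting density.
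\end{cor}

The approach is modelled on that of Huynh and Wood~\cite{HW}. They determine the order of magnitude of the number of copies of a forest in many sparse classes. The lower bound comes from duplicating small pieces. For the upper bound they use the pigeonhole principle and the sunflower lemma to show that any excess of copies forces a sunflower from a finite list. We use the same plan to find a leading coefficient. Duplication is treated in Section~\ref{Lower}, and the sunflower is found in Lemma~\ref{Petal}. The additional difficulty is that the petal is no longer part of a fixed graph, so its size has to be bounded. The main tool for this is Lemma~\ref{Necklace}. Theorem~\ref{Compute} is proved in Section~\ref{Upper}, and the other results in Section~\ref{Minimal}.

\subsection{Related Results}

Eppstein~\cite{Eppstein10} proved that the set of limiting densities is closed and well-ordered, and found its elements up to $\frac32$. He also showed that limiting densities are approximated by sunflowers, which he calls fans; Lemma~\ref{Petal} is a version of this fact. McDiarmid and Przykucki~\cite{MP} continued the list of densities up to $2$.

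Kominatos, Mahmoud and Thilikos~\cite{KMT} recently determined the minimal classes for thresholds below $\frac32$. They raise the problem of a finite and constructive description at every threshold. They note that finiteness is an instance of the conjecture that minor-closed classes are well-quasi-ordered by inclusion. Theorem~\ref{Obstructions} and Corollary~\ref{Finite} give such a description.

The work closest to ours is that of Kapadia and Norin~\cite{KN}. They proved that $\ex(\GG,n)-\delta(\GG)n$ is eventually periodic, and that $\GG$ has a subclass of bounded pathwidth with the same limiting density. Products of patches come from their paper, as does the idea of extracting from a flat wall many pieces that can be joined in series. Our proofs do not use their theorems. What we add is the uniform bounds, and to our knowledge no general algorithm or bound on the denominator was known. Bounding the size of an obstruction by shortening a chain of linked separations, as in Lemma~\ref{Size}, is a method of Lagergren~\cite{Lagergren}.

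\section{Lower Bound}
\label{Lower}

For a patch $D$ and a real $r\geq0$, the \emph{surplus} of $D$ is
$$\sigma_r(D):=|E(D)|-r\,\nu(D).$$
Since inputs are non-adjacent, a product has no parallel edges. Thus $\nu$ and $\sigma_r$ are additive over products.

A minor of a graph with distinguished vertices is \emph{rooted} if the distinguished vertices lie in distinct branch sets, which inherit their labels. A \emph{reduction} of a patch $D$ is a patch that is a rooted minor of $D$ with respect to the terminals. A \emph{bead} with \emph{kernel} $S$ is a patch $D$ with inputs $(S,u)$ and outputs $(S,v)$, where $u\neq v$ and $D-S$ is connected.

Suppose that $D$ repeats in a minor-closed class $\GG$. We use the following facts.
\begin{enumerate}[(A)]
\item If $\nu(D)>0$ then $\delta(\GG)$ is at least the density of $D$.
\item Every reduction of $D$ repeats in $\GG$.
\item Let $S$ be the set of vertices that are both an input and an output. Suppose that each has the same position in the two sequences, as in a petal or a bead. If $D-S$ is connected and $s$ vertices of $S$ have a neighbour, then $K_{s,n}\in\GG$ for all $n$, so $s\leq\delta(\GG)$. To see this, contract $D-S$ in every second copy of $D$.
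\end{enumerate}
Isolated vertices of a kernel can be discarded. If a petal with kernel $S$ is disconnected after deleting $S$, then some component forms with $S$ a petal of at least the same density.

We now give a finite test that guarantees repetition. A \emph{boundaried graph} of width $q$ is a graph $G$ with a sequence of $q$ distinct \emph{boundary} vertices. For a patch $D$ of width $q$, define $GD$ by identifying the boundary of $G$ with the inputs of $D$, and take the outputs of $D$ as the new boundary. The \emph{$h$-type} of $G$ consists of $q$ and the set of rooted minors of $G$ with at most $h$ non-boundary vertices. The number of $h$-types of width at most $q$ is at most
$$\theta(q,h):=(q+1)\,2^{2^{(q+h)^2}}.$$
The next lemma is a standard property of the folios of \cite{RS13}.

\begin{lem}
\label{Pump}
Let $\GG=\excl(\FF)$, where each graph in $\FF$ has at most $h$ vertices.
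\begin{enumerate}[\rm(i)]
\item If $G$ and $G'$ have the same $h$-type and $R$ is a patch of their width, then $GR\in\GG$ if and only if $G'R\in\GG$.
\item If $G\in\GG$ and $GD$ has the same $h$-type as $G$, then $D$ repeats in $\GG$.
\item If $D_1,\dots,D_k$ are patches of width $q$ with $D_1\cdots D_k\in\GG$ and $k>\theta(q,h)$, then $D_{i+1}\cdots D_j$ repeats in $\GG$ for some $1\leq i<j\leq k$.
\end{enumerate}
\end{lem}

\begin{proof}
Consider a model of $F\in\FF$ in $GR$. A branch set that meets $G$ but not its boundary lies in $G$, and there are at most $h$ of these. The part in $G$ of any other branch set splits into connected pieces, each with exactly one boundary vertex. Contract all these sets and pieces, and delete the unused non-boundary vertices of $G$. This gives a member $G_0$ of the type of $G$ such that $F$ is a minor of $G_0R$. Since $G_0$ is a rooted minor of $G'$, the graph $F$ is a minor of $G'R$. This proves (i).

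By (i), $GD^{n+1}=(GD)D^n$ is in $\GG$ whenever $GD^n$ is, which proves (ii). For (iii), regard each $D_1\cdots D_i$ as a boundaried graph whose boundary is its sequence of outputs. Two of these have the same type, and (ii) applies.
\end{proof}

\section{Upper Bound}
\label{Upper}

We first show that an excess of edges forces a dense sunflower. This needs two known results. The first combines the coherence lemma of Eppstein~\cite{Eppstein93} with the sunflower lemma of Erd\H{o}s and Rado~\cite{ER}, in the way they are used in \cite{HW}.

\begin{lem}
\label{Sunflower}
Let $V$ be a finite set and $n\in\NN$. Every sufficiently large family of injections with domain $V$ has members $\phi_1,\dots,\phi_n$ for which there is a set $S\subseteq V$ such that, for $i\neq j$, we have $\phi_i(x)=\phi_j(y)$ if and only if $x=y\in S$.
\end{lem}

The second is the recursive division of Frederickson~\cite{Frederickson}, applied with the separator theorem of Alon, Seymour and Thomas~\cite{AST}.

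\begin{lem}
\label{Division}
For every minor-closed class $\GG$ and $\varepsilon>0$ there exists $c$ such that each $G\in\GG$ is the union of edge-disjoint subgraphs $H_i$, each with at most $c$ vertices, where $\sum_i|V(H_i)|\leq(1+\varepsilon)|V(G)|$.
\end{lem}

\begin{lem}
\label{Petal}
If $\GG$ is minor-closed and $0\leq r<\delta(\GG)$, then some petal with density greater than $r$ repeats in $\GG$.
\end{lem}

\begin{proof}
Choose $\varepsilon>0$ with $r(1+\varepsilon)+\varepsilon<\delta(\GG)$. There are arbitrarily large $G\in\GG$ whose division from Lemma~\ref{Division} satisfies
$$\sum_i\big(|E(H_i)|-r|V(H_i)|\big)\geq\varepsilon|V(G)|.$$
Each term is at most $c^2$, so the number of positive terms is unbounded. By the pigeonhole principle, there is a graph $H$ with $|E(H)|>r|V(H)|$ such that members of $\GG$ contain arbitrarily many edge-disjoint copies of $H$.

For each $n\geq2$, apply Lemma~\ref{Sunflower} to the embeddings of these copies. Some set $S\subseteq V(H)$ is returned for infinitely many $n$. It spans no edge, since the copies are edge-disjoint. So $H$ with kernel $S$ is the desired petal.
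\end{proof}

To shrink a petal we use walls. We follow the terminology of \cite{KTW}, and call the horizontal and vertical paths of a wall its \emph{rows} and \emph{columns}. The following is the Flat Wall Theorem of Robertson and Seymour~\cite{RS13}, in the form proved by Kawarabayashi, Thomas and Wollan~\cite{KTW}. The set $\Gamma$ is the vertex set of the reduced graph in their definition of flatness, and rows are taken to end at pegs.

\begin{thm}
\label{Flat}
There are polynomials $\alpha$ and $\gamma$ with the following property. Let $W$ be a wall with $\gamma(t)$ rows and $\gamma(t)$ columns in a $K_t$-minor-free graph $G$. Then there exist a set $A$ of at most $\alpha(t)$ vertices, a subwall $W^*$ with five rows and five columns, a separation $(X,Y)$ of $G-A$ with $V(W^*)\subseteq Y$, and a set $\Gamma$ with $X\cap Y\subseteq\Gamma\subseteq Y$, such that:
\begin{enumerate}[\rm(i)]
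\item $X\cap Y$ lies on the perimeter of $W^*$ and contains both ends of each row of $W^*$;
\item each component of $G[Y\setminus\Gamma]$, called a \emph{flap}, has at most three neighbours in $\Gamma$;
\item the graph $J$ obtained from $G[\Gamma]$ by adding a clique on the neighbours of each flap is planar.
\end{enumerate}
\end{thm}

A \emph{$(t,k)$-wall} is a wall with $\gamma(t)$ rows and $\gamma(t)(2k+\alpha(t)+1)$ columns. Its number of rows does not depend on $k$. By the grid theorem of Chekuri and Chuzhoy~\cite{CC}, there is a polynomial $\omega$ such that every graph with treewidth greater than $\omega(t,k)$ contains a $(t,k)$-wall.

Everything else rests on the next lemma. It finds many local contractions, together with a single minor that retains as many edges as all of them would destroy. We write $D/L$ for the graph obtained from $D$ by contracting a connected set $L$ to one vertex.

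\begin{lem}
\label{Necklace}
Let $D$ be a patch with terminal set $U$, such that $D-U$ is $K_t$-minor-free and contains a $(t,k)$-wall. Then there are disjoint connected sets $L_1,\dots,L_k\subseteq V(D)\setminus U$, and beads $D_1,\dots,D_k$ with a common kernel $Z\supseteq U$, such that:
\begin{enumerate}[\rm(i)]
\item $|Z|\leq|U|+\alpha(t)+2$, and $D_i-Z=D[L_i]$ for each $i$;
\item $D_1\cdots D_k$ is a rooted minor of $D$ with respect to $U$;
\item $\sigma_r(D_i)\geq\sigma_r(D)-\sigma_r(D/L_i)$ for all $i$ and $r$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $G:=D-U$. Keep every $(2k+\alpha(t)+1)$-th column of the given wall, and apply Theorem~\ref{Flat} to the resulting wall.

\smallskip
\emph{Step 1: A disc.} The \emph{trace} of a subgraph of $G[Y]$ is the set of its vertices in $\Gamma$. The trace of a connected subgraph is connected in $J$. Hence, if two disjoint connected subgraphs are adjacent and have non-empty traces, then their traces are adjacent in $J$. The trace of the perimeter of $W^*$ forms a cycle $\Omega$ in $J$ that contains $X\cap Y$. The perimeter consists of the top row, the bottom row and two sides. All four have non-empty traces.

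At least $2k$ columns of the original wall avoid $A$ and lie between the second and third columns of $W^*$. Let $C_1,\dots,C_{2k}$ be their segments strictly between the top and bottom rows of $W^*$. Let $C$ be the union of these segments and the part of the middle row of $W^*$ off the perimeter. Then $C$ is connected, meets $W^*$, and avoids $A$ and $X\cap Y$. So $C$ lies in $G[Y]$. A row of $W^*$ that meets a flap contains two neighbours of that flap, so no flap meets two rows. Hence each $C_j$ has a non-empty trace.

Draw $J$ in the plane so that the trace of $C$ is inside the closed disc $\Delta$ bounded by $\Omega$. Let $J_0$ be the part of $J$ drawn in $\Delta$. The trace of $C$ has neighbours $\ell$ and $\ell'$ in the traces of the two sides. Let $T_0$ and $B_0$ be the vertex sets of the two paths that form $\Omega-\{\ell,\ell'\}$. Then $J_0-(T_0\cup B_0)$ contains an $\ell\ell'$-path. The traces of $C_1,\dots,C_{2k}$ are disjoint connected sets in the interior of $\Delta$, each with a neighbour in $T_0$ and a neighbour in $B_0$.

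\smallskip
\emph{Step 2: Contacts.} Choose disjoint connected sets $T\supseteq T_0$ and $B\supseteq B_0$ in $J_0$, with $|T\cup B|$ maximum, such that $J_0-(T\cup B)$ contains an $\ell\ell'$-path $P$. Then $T$ and $B$ lie on opposite sides of $P$, so no edge of $J_0$ joins them. Let $M:=V(J_0)\setminus(T\cup B)$. A \emph{contact} is a vertex of $M\setminus\{\ell,\ell'\}$ with a neighbour in $T\cup B$. By maximality, every contact lies on every $\ell\ell'$-path in $J_0[M]$.

The trace of each $C_j$ meets $P$ and has a neighbour in $T_0$, so it contains a contact. Let $u_1,v_1,\dots,u_k,v_k$ be the first $2k$ contacts along $P$. For each $i$ we define a set $Q_i$ as the union of three parts.

The first part consists of the components of $J_0[M]-\{u_i,v_i\}$ that are adjacent to both $u_i$ and $v_i$. None of them contains $\ell$ or $\ell'$, since otherwise some $\ell\ell'$-path would avoid $u_i$ or $v_i$. So they contain no contact, and their only neighbours are $u_i$ and $v_i$.

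For the second part, consider the common neighbours $x\in T$ of $u_i$ and $v_i$. If there are none, then this part is empty and $x_i$ is omitted from the formulas below. Otherwise, each path $u_ixv_i$ bounds a closed disc together with $P[u_i,v_i]$. These discs lie on the same side of $P$, so they are nested. Let $x_i$ give the largest. The second part consists of the components of $J_0[T]-x_i$ that contain a common neighbour of $u_i$ and $v_i$. They lie in the interior of the largest disc. This disc meets $P$ only in $P[u_i,v_i]$, which contains no other contact. So their neighbours are in $\{u_i,v_i,x_i\}$.

Define $y_i\in B$ and the third part in the same way. Let $I_i:=\{u_i,v_i,x_i,y_i\}$. The set $Q_i\cup\{u_i,v_i\}$ is connected and lies in the interior of $\Delta$, so it avoids $X\cap Y$. Moreover,
\begin{equation}
\label{Local}
N_J(Q_i)\subseteq I_i\qquad\text{and}\qquad N_J(u_i)\cap N_J(v_i)\subseteq Q_i\cup\{x_i,y_i\}.
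\end{equation}

Let $j\neq i$. Neither $u_j$ nor $v_j$ is in $Q_i\cup I_i$, so their neighbours $x_j$ and $y_j$ are not in $Q_i$. Thus $Q_i$ avoids $I_j$, and likewise $Q_j$ avoids $I_i$. A component of $Q_j$ that met $Q_i$ would therefore lie inside $Q_i$. This is impossible, since it is adjacent to $u_j$. So $Q_1,\dots,Q_k$ are disjoint.

Let $T':=T\setminus\bigcup_iQ_i$ and $B':=B\setminus\bigcup_iQ_i$. These sets are connected, since each deleted component has only one neighbour in the rest of $T$ or $B$. Let $R_i:=V(P[v_i,u_{i+1}])$ for $i<k$. The sets $T',B',R_1,\dots,R_{k-1}$ are disjoint and connected in $J$. Each of them meets each $Q_i\cup I_i$ in at most one vertex.

\smallskip
\emph{Step 3: Restoring the flaps.} Let $L_i$ consist of $Q_i\cup\{u_i,v_i\}$ together with every flap that is adjacent to $Q_i$ or to both $u_i$ and $v_i$. The neighbours in $\Gamma$ of such a flap form a clique of $J$, so by \eqref{Local} they lie in $Q_i\cup I_i$. It follows that $L_1,\dots,L_k$ are disjoint. Each $L_i$ is connected in $G$, since every edge of $J[Q_i\cup\{u_i,v_i\}]$ is an edge of $G$ or comes from a flap in $L_i$.

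Consider a vertex $z$ of $D$ outside $L_i\cup A\cup U\cup\{x_i,y_i\}$. Since $L_i\subseteq Y\setminus X$, \eqref{Local} and the choice of flaps imply that $z$ has no neighbour in $L_i\setminus\{u_i,v_i\}$, and that $z$ is not adjacent to both $u_i$ and $v_i$. Write $d_i(z)$ for the number of neighbours of $z$ in $L_i$. Then
\begin{equation}
\label{Loss}
|E(D)|-|E(D/L_i)|=|E(D[L_i])|+\sum_{z\in A\cup U\cup\{x_i,y_i\}}\max\{d_i(z)-1,0\}.
\end{equation}

Add to each of $T',B',R_1,\dots,R_{k-1}$ the flaps that have at least two neighbours in it. No flap is added twice, since a flap has at most three neighbours in $\Gamma$. No added flap lies in any $L_i$, by the last sentence of Step~2. The enlarged sets are disjoint and connected in $G-A$. Contract each of them to a vertex, and let $\tau$ and $\beta$ be the vertices that arise from $T'$ and $B'$. The other contractions identify $v_i$ with $u_{i+1}$.

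Let $Z:=A\cup U\cup\{\tau,\beta\}$. Let $D_i$ be the bead with kernel $Z$, further input $u_i$ and further output $v_i$, whose edges are those of $D[L_i]$ and those from $L_i\setminus\{u_i\}$ to $Z$. Then (i) and (ii) hold. Since $x_i\in T'$ and $y_i\in B'$, the number of edges of $D_i$ is at least the right side of \eqref{Loss}. Also $\nu(D_i)=|L_i|-1=\nu(D)-\nu(D/L_i)$. This proves (iii).
\end{proof}

\begin{lem}
\label{Treewidth}
There is an elementary function $w$ with the following property. Let $\GG=\excl(\FF)$, where each graph in $\FF$ has at most $h$ vertices. Then the graphs in $\GG$ with treewidth at most $w(h)$ form a class with limiting density $\delta(\GG)$.
\end{lem}

\begin{proof}
Let $k:=\theta(\alpha(h)+h+4,h)+1$ and $w(h):=\omega(h,k)+h+1$. Fix a real $r$ with $0\leq r<\delta(\GG)$. By Lemma~\ref{Petal}, some petal or bead with density greater than $r$ repeats in $\GG$. Choose such a patch $D$ with the fewest vertices outside its kernel $S$. We may assume that $D-S$ is connected and that $S$ has no isolated vertex. Neither $K_h$ nor $K_{h,h}$ is in $\GG$, so $|S|<h$ by (C). Thus the terminal set $U$ has at most $h+1$ vertices.

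Suppose that $D-U$ has treewidth greater than $\omega(h,k)$, and apply Lemma~\ref{Necklace} with $t=h$. Each $D/L_i$ is a smaller petal or bead, and it repeats by (B). So $\sigma_r(D/L_i)\leq0<\sigma_r(D)$, and therefore $\sigma_r(D_i)>0$. By Lemma~\ref{Pump}(iii), some bead $D_{i+1}\cdots D_j$ with $i\geq1$ repeats in $\GG$. Its density is greater than $r$. It has fewer vertices outside its kernel than $D$, since it does not use $L_1$. This is a contradiction.

So $D-U$ has treewidth at most $\omega(h,k)$. Adding $U$ to every bag shows that all powers of $D$ have treewidth at most $w(h)$. Since $r$ was arbitrary, the result follows.
\end{proof}

Write $(A,B)\preceq(A',B')$ for separations with $A\subseteq A'$ and $B\supseteq B'$. A \emph{chain} is a $\preceq$-increasing sequence of separations whose sets $A\setminus B$ are non-empty and distinct.

\begin{lem}
\label{Chain}
Every graph with treewidth at most $w$ and at least $2^m$ vertices has a chain of $m$ separations $(A,B)$, each with $|A\setminus B|<2^m$. Moreover, the sets $A\cap B$ are bags of a tree decomposition of width at most $w$ that displays these separations.
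\end{lem}

\begin{proof}
Take a nice tree decomposition whose root and leaves have empty bags. A node $x$ gives a separation $(A_x,B_x)$, where $A_x$ is the union of the bags at or below $x$, and $A_x\cap B_x$ is the bag at $x$. Let $n_x:=|A_x\setminus B_x|$. Walk from the root to a leaf, always moving to a child with the largest value of $n_x$. Read from the leaf, the values start at $0$ and end at $2^m$ or more, and a value $n$ is followed by at most $2n+1$. So the $j$-th distinct positive value is less than $2^j$. Take one node for each of the first $m$ positive values.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Compute}]
Let $\GG:=\excl(\FF)$, let $w:=w(h)$, and let $m:=\theta(w+1,h)+1$. A \emph{loop} consists of a boundaried graph $G_0\in\GG$ and a patch $D$ with $0<\nu(D)<2^m$, such that $G_0D$ has at most $2^m+w$ vertices and the same $h$-type as $G_0$. Let $\rho$ be the maximum density of the patch in a loop, or $0$ if there is no loop. By Lemma~\ref{Pump}(ii) and (A), we have $\rho\leq\delta(\GG)$.

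We claim that every $G\in\GG$ with treewidth at most $w$ has at most $\rho|V(G)|+4^m$ edges. We use induction, and may assume that $|V(G)|\geq2^m$. Take the chain from Lemma~\ref{Chain}. For each of its members $(A,B)$, regard $G[A]$ as a boundaried graph with boundary $A\cap B$, in any order. Two members $(A,B)\preceq(A',B')$ give the same $h$-type.

Let $D$ be $G[A'\cap B]$ without the edges inside $A\cap B$, with inputs $A\cap B$ and outputs $A'\cap B'$. Then $G[A']=G[A]D$, so $(G[A],D)$ is a loop. Let $R$ be $G[B']$ without the edges inside $A'\cap B'$, viewed as a petal with kernel $A'\cap B'$. Then $G=G[A']R$. By Lemma~\ref{Pump}(i), the graph $G':=G[A]R$ is in $\GG$. It has treewidth at most $w$, since its two parts are glued along a bag of each. It has $\nu(D)$ fewer vertices than $G$, and $|E(D)|\leq\rho\,\nu(D)$ fewer edges. The claim follows by induction.

By Lemma~\ref{Treewidth}, we conclude that $\delta(\GG)=\rho$. The denominator of $\rho$ is less than $2^m$, which is elementary in $h$. The algorithm lists all loops by exhaustive search and returns $\rho$.
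\end{proof}

\section{Minimal Classes}
\label{Minimal}

The bounds in Section~\ref{Upper} depend on the excluded minors. We now replace them by bounds that depend only on the threshold. The first lemma does not refer to a class at all.

\begin{lem}
\label{Size}
Let $r=a/b$ with $a,b\in\NN$. Every patch of width at most $q$ and density at least $r$ has a reduction with density at least $r$ whose number of vertices is bounded by an elementary function of $a+b+q$. The same holds with `greater than' in place of `at least'.
\end{lem}

\begin{proof}
Among the reductions with the required density, choose $D$ with the fewest vertices, and then with the fewest edges. Let $U$ be its terminal set, so $|U|\leq2q$. Deleting an edge shows that $0\leq\sigma_r(D)\leq1$. A patch with no new vertex has surplus $0$. Hence:
\begin{enumerate}[(1)]
\item every reduction of $D$ has surplus at most $1$;
\item every reduction of $D$ with fewer vertices and at least one new vertex has smaller surplus than $D$.
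\end{enumerate}

Let $t$ be the least positive integer with $\binom t2-r(t+q)>1$. By (1), the graph $D-U$ is $K_t$-minor-free. Let $k:=a(2q+\alpha(t)+3)+b+1$. Suppose that $D-U$ contains a $(t,k)$-wall, and apply Lemma~\ref{Necklace}. By (2), each $\sigma_r(D_i)$ is positive, and is thus at least $1/b$. Give the graph $D_1\cdots D_k$ the inputs and outputs of $D$. This is a reduction of $D$ with surplus at least $k/b-r(|Z|+1)>1$, contrary to (1). So $D-U$ has treewidth at most $\omega(t,k)$.

Let $d:=\omega(t,k)+1+2q$. From now on, consider only separations $(A,B)$ of $D$ with order at most $d$, with $U\subseteq A\cap B$, and with $A\setminus B\neq\emptyset$. Define
$$\phi(A,B):=|\{e\in E(D):e\text{ has an end in }A\setminus B\}|-r\,|A\setminus B|.$$
Applying (1) to $D[B]$ gives $\phi(A,B)\geq-1$, and applying it to $D[A]$ gives $\phi(A,B)\leq rd+1$. So $\phi$ takes at most $p:=ad+2b+1$ values.

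Suppose that two distinct members $(A,B)\preceq(A',B')$ of a chain have the same order $j$ and the same value of $\phi$. We claim that there are not $j$ disjoint paths from $A\cap B$ to $A'\cap B'$. Otherwise, contract each path into its end in $A'\cap B'$. Keep only $D[B']$, the vertices of $A\setminus B$, and the edges incident with $A\setminus B$. This reduction has the same surplus as $D$, contrary to (2). By Menger's theorem, there is therefore a separation of order less than $j$ between $(A,B)$ and $(A',B')$.

Let $\ell_j$ be the maximum length of a chain of separations with order at most $j$, and let $\ell_{-1}:=0$. Split such a chain into blocks of $p+1$ consecutive members, discarding the remainder. By the previous paragraph, there is a separation of order less than $j$ between the first and last members of each block, possibly equal to one of them. These separations form a chain. So $\ell_j+1\leq(p+1)(\ell_{j-1}+1)$, and $\ell_d<(p+1)^{d+1}$.

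Now apply Lemma~\ref{Chain} to $D-U$, and add $U$ to both sides of each separation. This shows that $D-U$ has fewer than $2^{(p+1)^{d+1}}$ vertices.
\end{proof}

It remains to bound the width when the limiting density equals the threshold. Here we use that a $(t,k)$-wall has a bounded number of rows.

\begin{lem}
\label{Width}
Let $\GG$ be minor-closed with $\delta(\GG)=r>0$, and let $t:=\lfloor2r\rfloor+2$. Then some patch with density $r$ and width at most $r+(r+1)^{\gamma(t)}$ repeats in $\GG$.
\end{lem}

\begin{proof}
Write $\GG=\excl(\FF)$, where each graph in $\FF$ has at most $h$ vertices. Call a patch \emph{tight} if it repeats in $\GG$ and has density $r$. The proof of Theorem~\ref{Compute} provides a tight patch. By (A), every patch that repeats in $\GG$ has surplus at most $0$. Let $D$ be a tight patch of minimum width $q$, and suppose that $q>r+(r+1)^{\gamma(t)}$.

There are $q$ disjoint paths in $D$ from the inputs to the outputs. If not, then Menger's theorem gives a separation $(A,B)$ of order less than $q$, with the inputs in $A$ and the outputs in $B$. Take $D[B]$ without the edges inside $A\cap B$, and attach a copy of $D[A]$ by identifying the outputs of $D$ with the inputs of the copy. Use the two copies of $A\cap B$ as the inputs and outputs. This narrower patch has as many edges and new vertices as $D$, and its $n$-th power is a subgraph of $D^{n+1}$. So it is tight, a contradiction.

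After replacing $D$ by a power, we may assume that the $j$-th path joins the $j$-th input to the $j$-th output. Let $S$ be the set of vertices that form one-vertex paths. Call the other paths \emph{strands}. Each component of $D-S$ forms with $S$ a patch that repeats and has a new vertex. The surpluses of these patches sum to $0$, so each is tight. We may thus assume that $D-S$ is connected. By the choice of $q$, no vertex of $S$ is isolated, so $|S|\leq r$ by (C).

Let $\Lambda$ be the graph on the strands in which two strands are adjacent if some path in $D-S$ joins them and is internally disjoint from all strands. Then $\Lambda$ is connected. In $D^n$, the copies of each strand form one long path. Suppose that a strand has $s$ neighbours in $\Lambda$. Contract the long path of each neighbour. In every second copy of $D$, contract the given strand together with the interiors of its joining paths. This shows that $K_{s,n}\in\GG$ for all $n$, so $s\leq r$.

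Since $\Lambda$ has more than $(r+1)^{\gamma(t)}$ vertices, it contains a path on $\gamma(t)$ vertices. Use the corresponding long paths as rows, and join consecutive rows in turn, using pairwise non-consecutive copies of $D$. This shows that for every $k$, if $n$ is large then $D^n$ contains a $(t,k)$-wall that avoids its terminal set $U$. Also, $D^n-U$ is $K_t$-minor-free. Otherwise $\GG$ would contain all disjoint unions of copies of $K_t$, which have $(t-1)/2>r$ edges per vertex.

Apply Lemma~\ref{Necklace} to $D^n$ with $k:=\theta(2q+\alpha(t)+3,h)+1$. We have $\sigma_r(D^n)=0$, and $\sigma_r(D^n/L_i)\leq0$ by (B). So every bead $D_i$ has non-negative surplus. By Lemma~\ref{Pump}(iii), some product of these beads repeats in $\GG$, and is thus tight. Discard its isolated kernel vertices. By (C), the result is a tight patch of width at most $r+1<q$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Obstructions}]
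Both `if' statements follow from (A). Suppose that $\delta(\GG)>r$, and take a petal $D$ from Lemma~\ref{Petal}, with kernel $S$. We may assume that $D-S$ is connected and that $S$ has no isolated vertex. If $|S|>r$ then by (C) we may use the star whose kernel consists of its $\lfloor r\rfloor+1$ leaves. Otherwise, apply Lemma~\ref{Size} and (B), noting that a reduction of a petal is a petal. This proves (a), and also (b) when $\delta(\GG)>r$. If $\delta(\GG)=r$, apply Lemma~\ref{Width}, followed by Lemma~\ref{Size} and (B).
\end{proof}

Let $\GG_D$ be the class of all minors of powers of a patch $D$.

\begin{proof}[Proof of Corollary~\ref{Finite}]
If $x$ is a limiting density then it is rational. Otherwise, since the set of limiting densities is closed \cite{Eppstein10}, we may replace $x$ by a nearby rational without changing the classes in question. By Theorem~\ref{Obstructions} and (A), every minimal class equals $\GG_D$ for one of finitely many patches $D$.
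\end{proof}

\begin{proof}[Proof of Corollary~\ref{Decide}]
Let $D$ be a petal with kernel $S$, and let $\rho$ be the maximum density of a reduction of $D$. Then $\delta(\GG_D)\geq\rho$. Conversely, consider a model of a graph $F$ in $D^n$. Split its branch sets within each copy of $D$, as in the proof of Lemma~\ref{Pump}. This gives one reduction of $D$ for each copy. Their new vertices are distinct vertices of $F$, and they account for all but at most $\binom{|S|}{2}$ edges of $F$. So $\delta(\GG_D)=\rho$, which is computable.

By Theorem~\ref{Obstructions}(a), the least limiting density $r^+$ greater than $r$ is the minimum of $\delta(\GG_D)$ over a computable finite set of petals. Thus $r^+$ is computable.

To decide whether $r$ is a limiting density, run two searches in parallel. The first uses Theorem~\ref{Compute} to look for a finite set $\FF$ with $\delta(\excl(\FF))=r$. The second looks for a rational $s$ with $0<s<r<s^+$. Since the set of limiting densities is closed, exactly one search succeeds.
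\end{proof}

\section{Open Problems}

We have made no attempt to optimise $f$ or $g$. How large can the denominator of $\delta(\excl(\FF))$ be in terms of $h$? What is the computational complexity of finding $\delta(\excl(\FF))$?

Theorem~\ref{Compute} determines only the leading term of $\ex(\GG,n)$. Can one also compute the periodic term found by Kapadia and Norin~\cite{KN}, and the point from which their formula holds?

Finally, Corollary~\ref{Decide} shows that the limiting densities form a decidable well-ordered set of rationals. Eppstein~\cite{Eppstein10} proved that its order type is at least $\omega^\omega$. Our results do not determine this order type.

\begin{thebibliography}{99}

\bibitem{AST} N.~Alon, P.~Seymour and R.~Thomas. A separator theorem for nonplanar graphs. \emph{J. Amer. Math. Soc.} 3:801--808, 1990.

\bibitem{CC} C.~Chekuri and J.~Chuzhoy. Polynomial bounds for the grid-minor theorem. \emph{J. ACM} 63(5):40, 2016.

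\bibitem{Eppstein93} D.~Eppstein. Connectivity, graph minors, and subgraph multiplicity. \emph{J. Graph Theory} 17:409--416, 1993.

\bibitem{Eppstein10} D.~Eppstein. Densities of minor-closed graph families. \emph{Electron. J. Combin.} 17:R136, 2010.

\bibitem{ER} P.~Erd\H{o}s and R.~Rado. Intersection theorems for systems of sets. \emph{J. London Math. Soc.} 35:85--90, 1960.

\bibitem{Frederickson} G.~N.~Frederickson. Fast algorithms for shortest paths in planar graphs, with applications. \emph{SIAM J. Comput.} 16:1004--1022, 1987.

\bibitem{HW} T.~Huynh and D.~R.~Wood. Tree densities in sparse graph classes. arXiv:2009.12989, 2020.

\bibitem{KN} R.~Kapadia and S.~Norin. Densities of minor-closed graph classes are rational. Preprint, 2020.

\bibitem{KTW} K.~Kawarabayashi, R.~Thomas and P.~Wollan. A new proof of the flat wall theorem. \emph{J. Combin. Theory Ser. B} 129:204--238, 2018.

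\bibitem{KMT} A.~Kominatos, R.~Mahmoud and D.~M.~Thilikos. Obstructions for minor-closed classes of limiting densities below $3/2$. arXiv:2606.24326, 2026.

\bibitem{Kostochka} A.~V.~Kostochka. Lower bound of the Hadwiger number of graphs by their average degree. \emph{Combinatorica} 4:307--316, 1984.

\bibitem{Lagergren} J.~Lagergren. Upper bounds on the size of obstructions and intertwines. \emph{J. Combin. Theory Ser. B} 73:7--40, 1998.

\bibitem{Mader} W.~Mader. Homomorphies\"atze f\"ur Graphen. \emph{Math. Ann.} 178:154--168, 1968.

\bibitem{MP} C.~McDiarmid and M.~Przykucki. On the critical densities of minor-closed classes. \emph{European J. Combin.} 75:66--91, 2019.

\bibitem{RS13} N.~Robertson and P.~D.~Seymour. Graph minors. XIII. The disjoint paths problem. \emph{J. Combin. Theory Ser. B} 63:65--110, 1995.

\bibitem{RS20} N.~Robertson and P.~D.~Seymour. Graph minors. XX. Wagner's conjecture. \emph{J. Combin. Theory Ser. B} 92:325--357, 2004.

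\bibitem{Thomason} A.~Thomason. An extremal function for contractions of graphs. \emph{Math. Proc. Cambridge Philos. Soc.} 95:261--265, 1984.

\end{thebibliography}

\end{document}
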